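\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bS}{\bar S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{{\bf C}}

\title{{\bf The Krull Relations Hold for Every Finite-Dimensional Hopf Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
When a finite group acts on a ring, the prime ideals fall into finite
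orbits, and the primes in one orbit are incomparable. A Hopf algebra $H$
acting on an algebra $A$ does not permute the primes. Still, every prime
has a {\em core}, the largest $H$-stable ideal in it, and the primes with
a given core play the role of an orbit. Montgomery and Schneider [MS]
formulated six {\em Krull relations} expressing that these sets behave
like orbits: lying over, incomparability and going up for Hopf--Galois
extensions, and three dual properties. They left open whether every
finite-dimensional $H$ satisfies them.

We show that the answer is yes, over any field, with no semisimplicity
assumption on $H$ and no finiteness assumption on $A$ (Theorem
\ref{krull} and Corollary \ref{galois}). In particular, if $A$ is
$H$-prime and $N=\dim H$, then each of $A$ and $A\#H$ has at most $N$
minimal primes, and the $N$-th power of their intersection is zero. The
proof also settles the problem of extending actions to rings of
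quotients: the action of $H$ always extends to the maximal and the
Martindale rings of quotients (Theorem \ref{quot}). Finally, it gives a
Clifford theorem for simple $A\#H$-modules (Theorem \ref{cliff}).

The Krull relations for group algebras and their duals go back to Lorenz
and Passman [LP] and to Cohen and Montgomery [CM]. Chin [Ch] obtained
some of them for pointed $H$, and [MS] treats iterated extensions of Hopf
algebras for which they are known. Actions were extended to Martindale
rings for stable filters of ideals in [Co], and for pointed $H$ in [Mo2].
For general $H$, the closest results we know assume a chain condition or
a polynomial identity in $A$, notably those of Skryabin and Van Oystaeyen
[SV]; see also [LM] and the surveys [L,S2].

Our plan has a parallel in the study of bicrossproducts by Etingof, Gelaki,
Guralnick and Saxl [EGGS]. They regard a module over
$\C[G_2]^*\#\C[G_1]$ as an equivariant bundle, so that an irreducible one
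is spread evenly over a single orbit. They then exchange the two factors
to obtain the same information for the dual Hopf algebra. We take analogous
steps for an arbitrary smash product. A general algebra has no points at
which to measure the rank of a bundle, so we measure submodules on
finite-dimensional subspaces and pass to an extremal limit. This device
and the iteration in Theorem \ref{dense} are the new ingredients. The use
of twisted modules and of an extremal normalized rank is inspired by
Skryabin [S1,SV]. The positivity argument in Lemma 4 of Section 4 is
familiar from module categories [EO].

\section{Smash Products}
Let $H$ be a Hopf algebra of dimension $N<\infty$ over a field $k$, with
basis $e_1,\dots,e_N$. We write $\Delta(h)=h_1\ot h_2$, and $\bS$ for the
inverse of the antipode $S$. Let $A$ be a unital left $H$-module algebra
and $B:=A\#H$. In $B$ we have
$$ha=(h_1\cdot a)h_2,\qquad ah=h_2(\bS(h_1)\cdot a).$$
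The $e_j$ form a basis of $B$ over $A$ on either side, and $BJ=JB$ for
every stable ideal $J$. The {\em core} of a left ideal $L$ is the stable
left ideal $c(L):=\{a\mid H\cdot a\subseteq L\}$. It is an ideal if $L$ is.

For a left $A$-module $Z$ put $\Phi Z:=B\ot_AZ=H\ot Z$, so that
\begin{equation}\label{ind}
a(h\ot z)=h_2\ot(\bS(h_1)\cdot a)z .
\end{equation}
The functor $\Phi$ is exact, $Z=1\ot Z$ is a submodule of $\Phi Z$, and
$\ann_A\Phi Z=c(\ann_AZ)$. The next result is standard (see [KT], [Mo1]).
Its first part says that equivariant objects are unchanged by twisting.

\begin{Theorem}\label{std}
{\rm (i)} For a $B$-module $M$, the maps
$$T(h\ot m)=h_2\ot h_1m,\qquad T^{-1}(h\ot m)=h_2\ot\bS(h_1)m$$
give a natural isomorphism of $A$-modules from $\Phi M$ to
$H\ot M=M^N$, where $A$ acts on the second factor only.

{\rm (ii)} There are natural isomorphisms of $B$-modules
$B\ot_AZ\cong\Hom_A(B,Z)$ for left $A$-modules $Z$, and
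$Z\ot_AB\cong\Hom_A(B,Z)$ for right $A$-modules $Z$.
\end{Theorem}
\proof
Part (i) follows from (\ref{ind}). For (ii), take $0\ne\lambda\in H^*$
with $h_1\lambda(h_2)=\lambda(h)1$. Then $ah\mapsto\lambda(h)a$ is an
$A$-bimodule map $B\to A$. The form $\lambda(gh)$ on $H$ is nondegenerate,
so this map identifies $B$ with its $A$-dual on either side. \qed

Fix a $B$-module $M\ne0$. In Section 5 it will carry a commuting right
action of a division $k$-algebra $D$. In that case subspaces and
submodules are taken to be $D$-stable, and dimensions are over $D$.
Elsewhere $D=k$.

A {\em sample} is a nonzero finite-dimensional subspace $X\subseteq M^p$
of columns, for some $p$. For an $A$-submodule $F\subseteq M^n$ of rows,
let $d(X,F)$ be the dimension of the space of $p\times n$ matrices with
all columns in $X$ and all rows in $F$. Put
$$X^\sharp:=T^{-1}(H\ot X)\subseteq M^{Np},\qquad
F^\flat:=T(H\ot F)\subseteq M^{Nn}.$$
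By Theorem \ref{std}(i), $F^\flat$ is a submodule. Applying $T$ to the
matrix entries gives $d(X^\sharp,F)=d(X,F^\flat)$. Define
$$\nu(X,F):=\frac{d(X^\sharp,F)}{\dim X^\sharp}
=\frac{d(X,F^\flat)}{N\dim X}\in[0,n].$$
Below, $X^q$ denotes the direct sum of $q$ copies of $X$.

\begin{Lemma}\label{basic}
{\rm (a)} $\nu(X^\sharp,F)=\nu(X^q,F)=\nu(X,F)$.

{\rm (b)} Let $\theta$ be a matrix over $A$ with $\theta X\ne0$, let $K$ be
its kernel on $X$, and put $t=\dim K/\dim X$. Then
$$\nu(X,F)\le t\,\nu(K,F)+(1-t)\,\nu(\theta X,F),$$
where the first term is omitted if $K=0$.

{\rm (c)} If $F'\subseteq F$, then
$$\nu(X,F)-\nu(X,F')\ge\frac{d(X,F)-d(X,F')}{N\dim X}.$$
\end{Lemma}
\proof
(a) The claim for $X^q$ is clear. The space $X^{\sharp\sharp}$ is spanned
by the elements $g_2\ot h_2\ot\bS(h_1g_1)x$. The linear automorphism
$g\ot h\mapsto g_2\ot hg_1$ of $H\ot H$ takes such an element to
$g_2\ot T^{-1}(hg_1\ot x)$. So an invertible matrix over $k$ carries
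$X^{\sharp\sharp}$ onto $H\ot X^\sharp$, and
$d(X^{\sharp\sharp},F)=N\,d(X^\sharp,F)$.

(b) Left multiplication by $\theta$ preserves the property that all rows
lie in the submodule $F^\flat$. Hence
$d(X,F^\flat)\le d(K,F^\flat)+d(\theta X,F^\flat)$.

(c) Since $T$ fixes $1\ot M^n$ pointwise,
\begin{equation}\label{one}
F^\flat\cap(1\ot M^n)=1\ot F,
\end{equation}
and likewise for $F'$. So $\xi\mapsto1\ot\xi$ embeds the quotient space of
dimension $d(X,F)-d(X,F')$ in the one of dimension
$d(X,F^\flat)-d(X,F'^\flat)$. \qed

The following proposition replaces the fact that an equivariant bundle has
constant rank along an orbit.

\begin{Proposition}\label{ext}
Let $F_0\subseteq\dots\subseteq F_\ell$ be submodules of $M^n$. There are
numbers $0\le v_0\le\dots\le v_\ell\le n$ and $H$-stable samples
$X_1,X_2,\dots$ with the following properties.

{\rm (a)} Let $q\ge1$ and $\delta>0$. If $\theta_m$ are matrices over $A$
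with $\dim\theta_m(X_m^q)\ge\delta\dim X_m$ for all $m$, then
$\nu(\theta_m(X_m^q),F_i)\to v_i$ for every $i$.

{\rm (b)} Fix $i$ and $q$. Suppose that for every $H$-stable sample $X$
there is a matrix $\theta$ over $A$ such that $X':=\theta(X^q)$ satisfies
$$d(X',F_i)-d(X',F_{i-1})\ge\dim X.$$
Then $v_i-v_{i-1}\ge1/(qN)$.
\end{Proposition}
\proof
Write $\nu(X)$ for the vector $(\nu(X,F_i))_i$. Let $\mathcal K$ be the
closure of the set of all these vectors, and let $v$ be the
lexicographically largest point of this compact set.

We first show that (a) holds for any samples $X_m$ with $\nu(X_m)\to v$.
Let $w$ be a limit point of $\nu(\theta_m(X_m^q))$. Apply Lemma
\ref{basic}(a),(b) to $X_m^q$ and pass to a subsequence. We get
$$v\le tu+(1-t)w\quad\mbox{in each coordinate},$$
with $u\in\mathcal K$ and $0\le t\le1-\delta/q$. We may take $u=v$ if
$t=0$. Suppose $u$ or $w$ differs from $v$, and let $i$ be the first
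coordinate where this happens. Then $u_i,w_i\le v_i$, and one of these
inequalities is strict and has positive weight. This is impossible, so
$w=v$.

Now $\nu(X_m^\sharp)\to v$ as well. The $H$-submodule $HX_m$ is the image
of $X_m^\sharp$ under the scalar matrix $\varepsilon\ot{\rm id}$, and its
dimension is at least $\dim X_m^\sharp/N$. Hence $\nu(HX_m)\to v$, and we
may replace $X_m$ by $HX_m$.

In (b) we have $\dim X/n\le\dim X'\le q\dim X$. So (a) applies, and Lemma
\ref{basic}(c) gives $\nu(X',F_i)-\nu(X',F_{i-1})\ge1/(qN)$. \qed

\section{Rings of Quotients}
Let $M$ be a $B$-module. A left ideal $L$ of $A$ is {\em $M$-dense} if for
all $a\in A$ and $0\ne m\in M$ there is $x\in A$ with $xa\in L$ and
$xm\ne0$. By iterating, one finds a single $x$ that works for finitely many
elements $a$. Hence, given finite-dimensional subspaces $V\subseteq A$ and
$V'\subseteq M$, there is a column $\theta$ over $A$ that is injective on
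$V'$ and multiplies $V$ into columns over $L$.

\begin{Theorem}\label{dense}
If $L$ is $M$-dense, then so is $c(L)$.
\end{Theorem}
\proof
For $a\in A$, the left ideal $L_a:=\{x\mid x(H\cdot a)\subseteq L\}$ is
$M$-dense, and $c(L_a)a\subseteq c(L)$. So it is enough to prove that
$c(L)m\ne0$ for every $M$-dense $L$ and every $0\ne m\in M$.

Put $X:=Hm$. We use samples $W\subseteq A^p$ in the $B$-module $A$. Call
$W$ {\em free} if the multiplication map $W\ot X\to M^p$ is injective. The
sample $k1$ is free.

If $W$ is free then so is $W^\sharp$. Indeed, the injective map
$$h\ot w\ot x\mapsto T^{-1}(h\ot wx)
=h_3\ot(\bS(h_2)\cdot w)(\bS(h_1)x)$$
is the composite of the bijection
$h\ot w\ot x\mapsto T^{-1}(h_2\ot w)\ot\bS(h_1)x$ onto $W^\sharp\ot X$
with the multiplication map.

Let $W_0$ be free and put $\beta:=1-\nu(W_0,L)$. We construct a free $W_1$
with
\begin{equation}\label{gain}
1-\nu(W_1,L)\le(1-1/N)\beta .
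\end{equation}
Put $W:=W_0^\sharp\subseteq A^p$. Choose a column $\theta$ over $A$ that
multiplies the entries of $W$ into $L$ and is injective on the span of the
entries of $WX$. Apply it to each coordinate, and put $W_1:=\theta W$. Then
$\theta$ is injective on $W$, and $W_1$ is free.

Let $U\subseteq H\ot W$ be the space of matrices with rows in $L^\flat$. By
Lemma \ref{basic}(a) and by (\ref{one}),
$$\dim U=N(1-\beta)\dim W,\qquad
\dim(U\cap(1\ot W))=d(W,L)=(1-\beta)\dim W.$$
Therefore $\dim(U+1\ot W)=(N-(N-1)\beta)\dim W$. The map $\theta$ sends
both $U$ and $1\ot W$ to matrices with rows in $L^\flat$. This proves
(\ref{gain}).

Repeating the construction, we reach a free sample $W$ with
$\nu(W,L)>1-1/N$. The matrices with rows in $L^\flat$ now have codimension
less than $\dim W$ in $H\ot W$. So they include an element $\Lambda\ot w$
with $0\ne w\in W$, where $\Lambda$ is a nonzero integral of $H$. This
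means that $\Lambda_2\ot\bS(\Lambda_1)\cdot w$ has its entries in $H\ot L$.
The first tensor factors of $\Delta(\Lambda)$ span $H$, so the entries of
$w$ lie in $c(L)$. Finally, $wm\ne0$ because $W$ is free. \qed

\begin{Corollary}\label{tors}
Let $M$ be a $B$-module and $Y$ an $A$-module. If some $A$-submodule of
$\Phi Y$ has a nonzero $A$-linear map to $M$, then so does some submodule
of $Y$.
\end{Corollary}
\proof
No submodule of $Y$ maps nontrivially to $M$ if and only if
$\ann(y)m\ne0$ for all $y\in Y$ and $0\ne m\in M$. Suppose this holds, and
let $z=\sum e_j\ot y_j\in\Phi Y$. Then $L:=\bigcap_j\ann(y_j)$ is
$M$-dense, and $c(L)z=0$ by (\ref{ind}). By Theorem \ref{dense},
$\ann(z)m\ne0$ for all $m\ne0$. \qed

For the rings in the next theorem see [La, Sections 13, 14].

\begin{Theorem}\label{quot}
The action of $H$ on $A$ extends uniquely to a module algebra structure on
the maximal left ring of quotients of $A$. If $A$ is semiprime, then every
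essential ideal contains a stable essential ideal, and the left and the
symmetric Martindale rings of quotients are stable subalgebras.
\end{Theorem}
\proof
By Theorem \ref{dense} with $M=A$, every dense left ideal contains a stable
one. The rest is the usual argument (cf.\ [Co]). Given $q$ in the maximal
ring of quotients, choose a stable dense $L$ with $Lq\subseteq A$. Any
extension of the action must satisfy
$$x(h\cdot q)=h_2\cdot\big((\bS(h_1)\cdot x)q\big),\qquad x\in L.$$
The right side is left $A$-linear in $x$, so it defines $h\cdot q$. This is
an action, and $h\cdot(xq)=(h_1\cdot x)(h_2\cdot q)$ for $x\in L$. Given
$q,q'$, choose stable dense $L,L'$ with $Lq\subseteq L'$ and
$L'q'\subseteq A$. The two formulas give
$x(h\cdot(qq'))=x(h_1\cdot q)(h_2\cdot q')$ for $x\in L$, as required.

In a semiprime ring, an ideal is essential exactly when it is dense as a
left ideal. So $J:=c(I)$ is essential if $I$ is. If $Iq\subseteq A$ then
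$J(h\cdot q)\subseteq A$. If also $qI\subseteq A$, then
$(h\cdot q)x=h_1\cdot(q(S(h_2)\cdot x))\in A$ for $x\in J$. \qed

\section{The Krull Relations}
A proper stable ideal $Q$ is {\em $H$-prime} if $IJ\subseteq Q$ implies
$I\subseteq Q$ or $J\subseteq Q$ for stable ideals $I,J$. The core of a
prime is $H$-prime. Conversely, let $Q$ be $H$-prime. By Zorn's lemma and
the finiteness of $\dim H$, every ideal with core $Q$ lies in an ideal
maximal with core $Q$, and such an ideal is prime.

\begin{Theorem}\label{krull}
Let $Q$ be an $H$-prime ideal of $A$.
\begin{enumerate}
\item There are primes $P_1,\dots,P_\ell$ with core $Q$, not necessarily
distinct, such that $\ell\le N$ and $P_1\cdots P_\ell\subseteq Q$.
\item The primes with core $Q$ are exactly the primes minimal over $Q$. In
particular they are incomparable, and there are at most $N$ of them.
\item Every prime $P$ with $c(P)\subseteq Q$ is contained in a prime with
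core $Q$.
\end{enumerate}
\end{Theorem}
\proof
The left and right annihilators of a stable ideal are stable. Hence a
nonzero stable ideal of an $H$-prime algebra has zero annihilator on both
sides.

We begin with part 3. Suppose $c(P+Q)\ne Q$. Then the image of $P$ in
$M:=A/Q$ contains a nonzero stable ideal, so it kills no nonzero element of
$M$. Thus $P$ is $M$-dense. Theorem \ref{dense} gives $c(P)M\ne0$, contrary
to $c(P)\subseteq Q$. So $c(P+Q)=Q$, and part 3 follows.

For parts 1 and 2 we may assume $Q=0$. Let $\cF$ be the set of nonzero
stable ideals; it is closed under products. Let $\cB$ be the category of
$A$-bimodules having a finite filtration whose factors are subquotients of
$B$. By Theorem \ref{std}(i), $B\ot_AB\cong B^N$ as $A$-bimodules. So $\cB$
is preserved by the exact functors $B\ot_A-$ and $-\ot_AB$.

Call a bimodule $Z$ {\em right null} if $ZJ=0$ for some $J\in\cF$. Call it
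{\em right torsion} if each $z\in Z$ satisfies $zJ=0$ for some $J\in\cF$.
The left versions are defined similarly.

\medskip\noindent
{\bf Lemma 1} {\it In a chain of subbimodules of $B$, at most $N^4$ factors
are not right null. For $Z\in\cB$, the four conditions just defined are
equivalent.}

\proof
Identify $B$ with $A^N$ as a left module by writing $y=\sum y_je_j$. If
$\Delta(e_j)=\sum_lh_{jl}\ot e_l$, then
$$(yx)_l=\sum_jy_j(h_{jl}\cdot x),\qquad y\in B,\ x\in A.$$
Apply Proposition \ref{ext} to a finite chain of subbimodules, with $M=A$
and $n=N$. Let $F/F'$ be a factor of the chain that is not right null. We
check the hypothesis of Proposition \ref{ext}(b) with $q=N^2$.

Let $X\subseteq A^p$ be a stable sample. The right annihilator of $F/F'$
has zero core. So for each $0\ne x\in X$ there are $y\in F$ and indices
$\alpha,r$ with $y(e_\alpha\cdot x_r)\notin F'$. For
$y^1,\dots,y^s\in F$, let $\xi(x)$ be the matrix whose rows, indexed by
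$(\sigma,\alpha,r)$, are the elements $y^\sigma(e_\alpha\cdot x_r)\in F$.
Since $\dim X<\infty$, we can choose the $y^\sigma$ so that, for every
$x\ne0$ in $X$, some row of $\xi(x)$ is outside $F'$. Define $\theta$ on
$X^{N^2}$ by
$$\theta\big((x^{j\alpha})_{j,\alpha}\big)
=\Big(\sum_jy^\sigma_j\,x^{j\alpha}_r\Big)_{\sigma,\alpha,r}.$$
Column $l$ of $\xi(x)$ is the value of $\theta$ at
$x^{j\alpha}=h_{jl}e_\alpha\cdot x\in X$. So all columns of $\xi(x)$ lie in
$X':=\theta(X^{N^2})$, and $d(X',F)-d(X',F')\ge\dim X$. Thus the numbers
$v_i$ jump by at least $N^{-3}$ from $F'$ to $F$. They lie in $[0,N]$,
which proves the first claim.

Next suppose that a factor $F/F'$ is left torsion. We show that there is no
jump, so that $F/F'$ is right null. The rows of the matrices counted by
$d(X_m,F^\flat)$ lie in $T(H\ot V)$ for a finite-dimensional
$V\subseteq F$. Choose $J\in\cF$ with $JV\subseteq F'$. By (\ref{ind}),
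$J\,T(H\ot V)\subseteq F'^\flat$. Choose a column $\theta_m$ over $J$ that
is injective on the span of the entries of $X_m$, and apply it to each
coordinate. Then $\nu(\theta_mX_m,F')\ge\nu(X_m,F)$. By Proposition
\ref{ext}(a), there is no jump.

Using filtrations, we conclude that every left torsion object of $\cB$ is
right null. The antipode identifies $A^{op}\#H^{cop}$ with $B^{op}$, so the
same holds with the two sides exchanged. Since null implies torsion on each
side, the four conditions are equivalent. \qed

From now on we simply say {\em null}. The null objects form a Serre
subcategory of $\cB$, which is preserved by $B\ot_A-$ and $-\ot_AB$. By
Lemma 1, every object of the quotient category has finite length, and there
are finitely many simple objects up to isomorphism. The words {\em simple},
{\em length} and {\em composition factor} will refer to this quotient.

The right torsion elements of $Z\in\cB$ form a null subbimodule. The
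quotient by it is {\em torsion-free}, that is, it has no nonzero right
torsion elements.

\medskip\noindent
{\bf Lemma 2} {\it Let $Z\in\cB$ be simple and torsion-free. Its left
annihilator $p(Z)$ is a prime with zero core, and is also the left
annihilator of every nonzero left submodule of $Z$. If $M\in\cB$ is
torsion-free of length $\ell$, then its composition factors can be listed
as $Z_1,\dots,Z_\ell$ so that $p(Z_1)\cdots p(Z_\ell)M=0$.}

\proof
Let $Z'\ne0$ be a left submodule of $Z$, and let $I$ be its annihilator.
The subbimodule $Z'A$ is not null, so $ZJ\subseteq Z'A$ for some
$J\in\cF$. Hence $IZJ=0$, and so $IZ=0$. It follows that $p(Z)$ is prime.
Its core is zero because $Z$ is not left null.

For the last claim, take a chain $0=M_0\subset\dots\subset M_\ell=M$ with
simple factors. Enlarge each $M_i$ so that $M/M_i$ is torsion-free; this
changes $M_i$ by a null bimodule. Then $Z_i:=M_i/M_{i-1}$ is simple and
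torsion-free, and $p(Z_i)M_i\subseteq M_{i-1}$. \qed

Two torsion-free representatives of one simple object have isomorphic
nonzero subbimodules. So $p(Z)$ depends only on the simple object.

\medskip\noindent
{\bf Lemma 3} {\it Part 1 holds.}

\proof
Among the $B$-$A$-bimodules that lie in $\cB$ and are not null, choose $M$
of least length $\ell$. Its right torsion part is a $B$-submodule, so we
may assume that $M$ is torsion-free. For each composition factor $Z_i$, the
$B$-$A$-bimodule $\Phi Z_i$ is not null, and so has length at least $\ell$.
Since $\Phi M\cong M^N$, we get $N\ell\ge\ell^2$, that is, $\ell\le N$.

The left annihilator of $M$ in $A$ is stable, and $M$ is not null, so this
annihilator is zero. By Lemma 2, $p(Z_1)\cdots p(Z_\ell)=0$. \qed

\noindent
{\bf Lemma 4} {\it Let $I$ be an ideal and let $Z,Y$ be simple. If $Y$ is a
composition factor of $Z\ot_AB$ and $I\subseteq p(Y)$, then
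$I\subseteq p(Z)$.}

\proof
Let $\varphi$ be the matrix whose $(Z,Y)$ entry is the multiplicity of $Y$
in $Z\ot_AB$. It is nonnegative, its diagonal is positive, and
$\varphi^2=N\varphi$. Put the simple objects with $I\subseteq p(Z)$ in
class $1$ and the others in class $0$. If $IZ=0$ then $I(Z\ot_AB)=0$, so
the block $\varphi_{10}$ is zero. Hence
$$\varphi_{00}^2=N\varphi_{00},\qquad
\varphi_{00}\varphi_{01}+\varphi_{01}\varphi_{11}=N\varphi_{01}.$$
Multiplying the second equation on the left by $\varphi_{00}$ gives
$\varphi_{00}\varphi_{01}\varphi_{11}=0$. By positivity,
$\varphi_{01}=0$. \qed

\noindent
{\bf Lemma 5} {\it An ideal that properly contains a minimal prime has
nonzero core.}

\proof
Suppose not. Then $P\subsetneq P'$, where $P$ is a minimal prime and $P'$
is maximal among the ideals with zero core. As $P'$ is prime, the bimodule
$\Phi(A/P')$ is torsion-free. Its left annihilator is $c(P')=0$. By Lemma 2
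and the minimality of $P$, it has a simple torsion-free subquotient $Z$
with $p(Z)=P$.

Let $H$ act on $A\ot A^{op}$ through the first factor. Modules over this
algebra are $A$-bimodules, modules over its smash product with $H$ are
$B$-$A$-bimodules, and induction is again $\Phi$. We apply Corollary
\ref{tors} to this algebra, with $Y=A/P'$ and $M=\Phi Z$. Some subbimodule
of $\Phi Y$ maps onto $Z\subseteq M$. So there are an ideal
$I\supsetneq P'$ and a nonzero bimodule map $f:I\to\Phi Z$ vanishing on
$P'$.

By the maximality of $P'$, the ideal $J:=c(I)$ is nonzero. Since $\Phi Z$
is torsion-free, $0\ne f(I)J\subseteq f(J)$. We now move $B$ from one side
to the other. We have $B\ot_AJ\cong BJ=JB\cong J\ot_AB$, so Theorem
\ref{std}(ii) gives the following isomorphisms of spaces of bimodule maps:
$$\Hom(J,B\ot_AZ)\cong\Hom(BJ,Z)=\Hom(JB,Z)\cong\Hom(J,Z\ot_AB).$$
Thus there is a nonzero bimodule map $g:J\to Z\ot_AB$.

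Let $K$ be the kernel of $g$. Then $Kg(J)=g(KJ)=0$. As a left module,
$Z\ot_AB\cong Z^N$, so Lemma 2 gives $K\subseteq P\subseteq P'$. Hence
$J/(J\cap P')$ is a subquotient of $Z\ot_AB$. It is killed on the left by
$P'$, and it is not null because $c(P')=0$. So $Z\ot_AB$ has a composition
factor $Y'$ with $P'\subseteq p(Y')$. By Lemma 4,
$P'\subseteq p(Z)=P$, a contradiction. \qed

By part 1, every minimal prime is one of the $P_i$, and so has zero core.
By Lemma 5, no other prime has zero core. This proves part 2. \qed

We now translate Theorem \ref{krull} into the language of [MS]. Let
$C\subseteq E$ be a faithfully flat $H$-Galois extension, for example
$A\subseteq A\#H$. An ideal $I$ of $C$ is called {\em stable} if $IE=EI$.
Cores and $H$-prime ideals of $C$ are then defined as before. We use two
standard facts (see [MS] and [Mo1, Chapter 8]).
\begin{itemize}
\item $E$ is an $H^*$-module algebra with invariants $C$. The map
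$I\mapsto IE$ is a bijection from the stable ideals of $C$ to the
$H^*$-stable ideals of $E$. It preserves products, and its inverse is
$J\mapsto J\cap C$.
\item The bimodule $E$ gives a Morita equivalence between $E\#H^*$ and $C$.
\end{itemize}

\begin{Corollary}\label{galois}
Every finite-dimensional Hopf algebra satisfies all six Krull relations.
That is, for $C\subseteq E$ as above:
\begin{enumerate}
\item For each $H$-prime ideal $I$ of $C$, the primes $P$ of $E$ with
$P\cap C=I$ number between $1$ and $N$, and the $N$-th power of their
intersection lies in $IE$.
\item If $P\subsetneq P'$ are primes of $E$, then $P\cap C\ne P'\cap C$.
\item If $P$ is a prime of $E$ and $I\supseteq P\cap C$ is $H$-prime, then
$P'\cap C=I$ for some prime $P'\supseteq P$.
\item The three statements of Theorem \ref{krull} hold for the ideals of
$C$.
\end{enumerate}
\end{Corollary}
\proof
The $H^*$-core of an ideal $P$ of $E$ is $(P\cap C)E$. So parts 1--3 are
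Theorem \ref{krull} for the $H^*$-module algebra $E$.

Next, $E\#H^*$ is an $H$-module algebra. Its stable ideals are the ideals
$J\#H^*$ with $J$ an $H^*$-stable ideal of $E$. The Morita correspondence
preserves inclusions, products and primes, and it takes $J\#H^*$ to
$J\cap C$. So part 4 is Theorem \ref{krull} for $E\#H^*$. \qed

\section{Simple Modules}
The description of irreducible representations used in [EGGS] has the
following general counterpart. We write $\rad$ for the Jacobson radical.

\begin{Theorem}\label{cliff}
Let $M$ be a simple $A\#H$-module, and let its endomorphism ring $D$ act on
the right. Then $M$ has length at most $N$ as an $A$-$D$-bimodule, and each
of its composition factors is a quotient of $M$. In particular, if $D=k$
then $M$ has length at most $N$ over $A$.
\end{Theorem}
\proof
Let $F_0\subsetneq\dots\subsetneq F_\ell$ be subbimodules of $M$, and pick
$y\in F_i\setminus F_{i-1}$. Let $X$ be a stable sample, and choose a
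$D$-linear isomorphism $\psi:X\to D^s$. By the Jacobson density theorem
there is a matrix $b$ over $B$ with $bx=y\psi(x)$ for all $x\in X$. Write
$b=\sum\theta_je_j$ with matrices $\theta_j$ over $A$. Then $bX$ lies in the
image of $X^N$ under $(\theta_1,\dots,\theta_N)$. So Proposition
\ref{ext}(b) applies with $n=1$ and $q=N$, and $\ell\le N^2$. Thus $M$ has
finite length; we now let $\ell$ denote this length.

Let $U$ be a simple quotient of the $A$-$D$-bimodule $M$, and let $U'$ be
any composition factor. By Theorem \ref{std}(ii) and the simplicity of $M$
over $B$, $M$ embeds in $\Phi U$. So some subbimodule of $\Phi U$ maps onto
$U'\subseteq\Phi U'$. By Corollary \ref{tors} for the algebra
$A\ot D^{op}$, the bimodule $U$ embeds in $\Phi U'$. Hence, for bimodule
maps,
$$0\ne\Hom(M,\Phi U')\cong\Hom(\Phi M,U')\cong\Hom(M,U')^N.$$
So $U'$ is a quotient of $M$, and therefore $M$ embeds in $\Phi U'$ as well.
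Summing over the composition factors, we find that the length $N\ell$ of
$\Phi M$ is at least $\ell^2$. \qed

\begin{Corollary}\label{jac}
For every $H$-module algebra $A$,
$$(\rad A)^N\subseteq\rad(A\#H),\qquad
(\rad(A\#H))^N\subseteq(A\#H)\rad A .$$
\end{Corollary}
\proof
A simple $B$-module $M$ is finitely generated over $A$. By Theorem
\ref{cliff}, so is each composition factor $U'$ of the $A$-$D$-bimodule
$M$. Nakayama's lemma gives $(\rad A)U'\ne U'$, so $(\rad A)U'=0$. Hence
$(\rad A)^NM=0$.

For a simple $A$-module $U$, the $B\#H^*$-module $B\ot_AU$ is simple by
Morita equivalence. Applying the first inclusion to the $H^*$-module
algebra $B$, we see that $(\rad B)^N$ kills $B\ot_AU$. An element
$\sum e_ja_j$ that kills $1\ot U$ for every simple $U$ has all
$a_j\in\rad A$. \qed

\section{Concluding Questions and Remarks}
The results above suggest several further problems.

\begin{Question}
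{\rm
\begin{enumerate}
\item Does the bound in Theorem \ref{cliff} hold for the length over $A$
alone, for every $H$ and every $D$?
\item Does Theorem \ref{krull} hold for actions of arbitrary finite tensor
categories on rings, with $N$ replaced by the Frobenius--Perron dimension?
\item Can one give an explicit formula, depending only on $H$, that
produces elements of $c(L)$ from elements of a dense left ideal $L$?
\end{enumerate}
}
\end{Question}

\begin{Remark}
{\rm
\begin{enumerate}
\item The bounds in Theorem \ref{krull} are attained. For $H=k[G]$ acting
on $k[G]^*$ by translations there are $N$ minimal primes. For
$H=k[\partial]/(\partial^p)$ acting on $k[x]/(x^p)$ in characteristic $p$,
the unique prime has nilpotency index $N$.
\item For the bicrossproducts of [EGGS], take $A=\C[G_2]^*$ and
$H=\C[G_1]$. The $H$-prime ideals are then the $G_1$-orbits on $G_2$. The
length in Theorem \ref{cliff} is the dimension of the irreducible
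representation, namely the size of the orbit times the dimension of a
representation of the isotropy group.
\item In question 1, the condition $D=k$ is automatic when $k=\C$ and $A$
is countably generated, by Dixmier's form of Schur's lemma.
\item Theorem \ref{krull} bounds the nilpotency index of the prime radical
of an $H$-prime algebra. It does not address when this radical is zero,
which is the subject of the semiprime smash product question surveyed in
[L].
\end{enumerate}
}
\end{Remark}

\end{document}
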